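\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\APS}{\operatorname{APS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Competitive Equilibrium in the Market for Turns:\\ Asymptotically Exact Fair Shares for Arbitrary Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A competitive equilibrium gives an agent with entitlement $b$ her $\ell$-out-of-$d$ maximin share for every $\ell/d\le b$. With indivisible goods, however, an equilibrium need not exist even when budgets are generic.

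We put prices on the turns of a picking sequence rather than on the goods. We allow any number of agents, any entitlements, and any preferences that are monotone in a ranking of the $m$ goods. After an arbitrarily small perturbation of the budgets, this market has an approximate equilibrium: every agent's demand is met or upgraded, and the clearing error is worth $O(\log^2 m)$ times the largest budget. A factor of $\Omega(\log m/\log\log m)$ is necessary.

For additive preferences we obtain fairness guarantees that are asymptotically exact and independent of the size of the market. There is always an allocation in which every agent with entitlement $b$ receives the anyprice share, and hence every $\ell$-out-of-$d$ share, of entitlement $b-O(b^{3/2}\log(2/b))$. This holds whatever the other entitlements are. If all entitlements are at most $\delta$, a relative loss of $O(\delta\log^2(2/\delta))$ suffices.
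\end{abstract}

\section{Introduction.}

We consider the division of $m$ indivisible goods, without money, among $n$ agents who have different claims to them. The claim of agent $i$ is an entitlement $b_i>0$, where $\sum_i b_i=1$. Babaioff, Nisan and Talgam-Cohen~\cite{BNT} proposed to treat the entitlements as budgets of artificial currency, perturb them slightly, and look for a competitive equilibrium (CE). They proved that every CE satisfies a strong fairness property, and that a CE exists for two additive agents in several cases. They asked how far existence extends beyond two agents, and whether the fairness property can be obtained without an equilibrium. We prove an approximate equilibrium theorem for any number of agents, and use its method to answer the second question up to a lower-order term.

\subsection{Selling turns instead of goods.}

Exact existence is too much to ask. Segal-Halevi~\cite{Seg} found four additive agents for whom a positive measure of budgets admit no CE. Budish~\cite{Bud} allows the market to clear only approximately. His error is $O(\sqrt{km})$ in the Euclidean norm, where $k$ is the largest bundle size. This is small when each good comes in many copies. With one copy of each good, it permits a constant fraction of the goods to be over- or under-demanded.

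We change what is sold. In a \emph{picking sequence}, the owner of turn $r$ takes her favorite remaining good. Whatever the others do, this good is at least as good for her as her $r$-th favorite. So we price the turns $1,\dots,m$, and let each agent evaluate a set of turns by what it guarantees her. If all agents rank the goods in the same way, this is just the original market.

Turns have a property that goods lack: everyone accepts an earlier turn in place of a later one. Excess demand for a turn can therefore be met from unsold supply of earlier turns. We show that this makes the clearing error polylogarithmic, although every turn is in unit supply.

\subsection{Fair shares with different entitlements.}

The \emph{$\ell$-out-of-$d$ maximin share} of an agent is the value she can secure by splitting the goods into $d$ parts and receiving the worst $\ell$ of them. A CE gives agent $i$ this share whenever $\ell/d\le b_i$~\cite{BNT}. Babaioff, Ezra and Feige~\cite{BEF} distilled that argument into the \emph{anyprice share} $\APS_i(\beta)$: the value agent $i$ can buy with a $\beta$-fraction of the total price, no matter how the goods are priced. It is at least her $\ell$-out-of-$d$ share for every $\ell/d\le\beta$.

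It is not always possible to give every agent $\APS_i(b_i)$, even for additive preferences and equal entitlements~\cite{KPW}. For additive preferences and arbitrary entitlements, the guarantees of \cite{BEF} lose a constant factor. They give every agent $\frac35\APS_i(b_i)$, and they imply that every agent can get $\APS_i(b_i/2)$. We ask how close to $b_i$ the entitlement can be taken when no loss in value is allowed.

\subsection{Our results.}

Throughout, $\delta=\max_i b_i$. A preference is \emph{rank-monotone} if the agent has a ranking of the goods and is never hurt by adding a good or by replacing a good with a higher-ranked one. Additive, budget-additive and responsive preferences over goods are rank-monotone. So are additive preferences with a cap on the number of goods.

\subsubsection{Main existence result: The market for turns almost clears.}

\begin{theorem}[Equilibrium]
\label{thm:intro-eq}
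Consider any number of agents with rank-monotone preferences. There are prices for the turns, and budgets arbitrarily close to the entitlements, with two properties. All demanded turns can be supplied, some of them by earlier turns. The total price of the $m$ turns exceeds the amount spent by $O(\delta\log^2(2m))$.

Consequently, some allocation of the goods gives every agent $i$ at least
$\APS_i\big(b_i/(1+O(\delta\log^2(2m)))\big)$.
\end{theorem}

For this class of preferences the factor $\log^2(2m)$ cannot be replaced by $o(\log m/\log\log m)$ (Proposition~\ref{prop:lower}).

\subsubsection{Main fairness result: Asymptotically exact shares for non-equals.}

For additive preferences we remove the dependence on $m$, and also the dependence on the other agents.

\begin{theorem}[Fairness]
\label{thm:intro-fair}
There is a constant $C$ such that, for any number of additive agents and any entitlements, some allocation gives every agent $i$ at least $\APS_i(\beta_i)$, where
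\[
\beta_i=b_i\cdot\max\big\{0.49,\ 1-C\sqrt{b_i}\,\log(2/b_i)\big\}.
\]
In particular, she gets her $\ell$-out-of-$d$ maximin share for every $\ell/d\le\beta_i$.
\end{theorem}

Thus $\beta_i/b_i\to1$ as $b_i\to0$. The guarantee depends only on the agent's own valuation and entitlement. It holds even if other agents own most of the market, and even if there are arbitrarily many agents far smaller than she is. To our knowledge it is the first guarantee of this kind with a vanishing loss. Some loss is unavoidable, but we do not know its order.

\begin{problem}
\label{op:exponent}
Does Theorem~\ref{thm:intro-fair} hold with $\sqrt{b_i}\log(2/b_i)$ replaced by $b_i\cdot\mathrm{polylog}(1/b_i)$?
\end{problem}

\subsubsection{Additional results.}

When every agent is small, the loss can be made almost linear in the largest entitlement.

\begin{theorem}[Small entitlements]
\label{thm:intro-small}
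There is a constant $C$ such that, for additive agents and any numbers $0<\beta_i\le\delta$ with $\sum_i\beta_i\le1-C\delta\log^2(2/\delta)$, some allocation gives every agent $i$ at least $\APS_i(\beta_i)$.
\end{theorem}

One may scale all entitlements by $1-C\delta\log^2(2/\delta)$. Alternatively, one may exclude any group of agents whose total entitlement is at least $C\delta\log^2(2/\delta)$, and give all others their full anyprice shares. A Pareto improvement preserves all these share guarantees, so the allocations can be taken to be Pareto optimal.

\medskip\noindent{\it Method.}
Rounding methods for bin packing need item sizes that are common to all bins, and agents with different preferences have no such sizes. Equilibrium prices provide them: every bundle that an agent demands fits within her budget. The rounding error at a turn then turns out to be inversely proportional to its price. We add to the market a fictitious buyer who reserves enough turns to cover any such error. The error depends on the prices and the prices depend on her purchases, so both are determined by one fixed point. Her purchases cost only polylogarithmically many budgets.

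Theorem~\ref{thm:intro-fair} needs a further idea, because very small agents cannot pay for the reserve of much larger ones. When there are few agents of some size, we give each of them one spare turn instead. If these turns are cheap, small agents can pay for them. If they are expensive, small agents cannot afford them anyway, and this fact lowers the cost of serving those agents by enough.

\subsection{Organization.}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:tools} develops the rounding, the reserve and the fixed point. Section~\ref{sec:eq} proves Theorem~\ref{thm:intro-eq} and the lower bound. Section~\ref{sec:additive} turns to additive preferences and proves Theorem~\ref{thm:intro-small}. Section~\ref{sec:arbitrary} proves Theorem~\ref{thm:intro-fair}, and Section~\ref{sec:discussion} concludes.

\subsection{Additional related work.}

\paragraph{Approximate equilibria.}
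Smoothing demand by perturbing budgets, finding a fixed point, and then rounding is the approach of Budish~\cite{Bud}; see also~\cite{NTV}. Our fixed-point lemma is the usual excess-demand argument~\cite{Deb}, applied to decreasing prices.

\paragraph{Ordinal share guarantees.}
For additive agents with equal entitlements, one can guarantee the $1$-out-of-$\lfloor 3n/2\rfloor$ share~\cite{HSS} and the $1$-out-of-$4\lceil n/3\rceil$ share~\cite{AGST}. For four agents, the $1$-out-of-$5$ share can be guaranteed~\cite{Sch}. The closest work is that of Ezra and Garbuz~\cite{EG}, who take up the asymptotic question of $1$-out-of-$(n+o(n))$ shares and guarantees for almost all agents. We claim no priority for the case of equal entitlements.

\paragraph{Picking sequences.}
Passing to a common ranking through a picking sequence is due to Bouveret and Lema\^itre~\cite{BL}. Segal-Halevi~\cite{Seg} attaches prices to turns in order to construct exact equilibria with few goods. Rounding a fractional bundle along a sorted order at the cost of one item goes back to Shmoys and Tardos~\cite{ST}. Capping prices in Section~\ref{sec:additive} parallels the truncated proportional share of~\cite{BEF}.

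\paragraph{Bin packing.}
Lemma~\ref{lem:round} adapts the grouping and repeated basic solutions of Karmarkar and Karp~\cite{KK}. Its formulation in terms of prefix sums follows the discrepancy view of~\cite{Boh,EPR}. Our two logarithmic factors arise in the same way as those of~\cite{KK}. For bin packing, Hoberg and Rothvoss~\cite{HR} removed one of them.

\section{Model.}
\label{sec:model}

We write $[m]=\{1,\dots,m\}$, and $\log$ denotes the logarithm to base $2$. For a vector $p\ge0$ we write $p(S)=\sum_{r\in S}p_r$, and $\|p\|$ for the sum of all its entries. The indicator vector of $S$ is $\one_S$, and $\one=\one_{[m]}$.

\subsection{Market setting.}

There is a set $M$ of $m\ge1$ goods and a finite set $N$ of agents. Agent $i$ has a valuation $v_i:2^M\to\R_{\ge0}$ and an entitlement $b_i>0$, with $\sum_i b_i=1$. An \emph{allocation} is a partition of $M$ among the agents. Indifferences and goods of value zero are allowed.

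\begin{definition}[Rank-monotone preferences]
A valuation $v_i$ is \emph{rank-monotone} if there is a strict ranking of $M$ with the following property. If, for every $r$, bundle $S$ contains at least as many of the $r$ top-ranked goods as bundle $S'$, then $v_i(S)\ge v_i(S')$.
\end{definition}

Different agents may have different rankings.

\subsection{The market for turns.}

For $S\subseteq[m]$, let $v_i(S)$ be agent $i$'s value for the goods whose positions in her own ranking form $S$. We call the elements of $[m]$ \emph{turns}. An additive valuation is then a vector $v_i\in\R^m$ with nonnegative, nonincreasing entries.

For $x\in\R^m$ let $x[r]=x_1+\dots+x_r$. We write $x\preceq x'$ if $x[r]\le x'[r]$ for all $r\in[m]$. For any vector $w$, with the convention $w_r=0$ for $r>m$,
\begin{equation}
\label{eq:abel}
w\cdot x=\sum_{r=1}^m(w_r-w_{r+1})\,x[r].
\end{equation}
Hence $x\preceq x'$ implies $w\cdot x\le w\cdot x'$ whenever $w$ is nonnegative and nonincreasing.

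A \emph{request} is a vector of $m$ nonnegative integers, that is, a multiset of turns.

\begin{lemma}[Delivery]
\label{lem:deliver}
Suppose preferences are rank-monotone and the requests $(x^i)_{i\in N}$ satisfy $\sum_i x^i\preceq\one$. Then there is a partition $(T_i)_{i\in N}$ of the turns with $x^i\preceq\one_{T_i}$, and an allocation in which every agent $i$ has value at least $v_i(T_i)$. This value is at least $v_i(D)$ if $x^i=\one_D$, and at least $v_i\cdot x^i$ if $v_i$ is additive.
\end{lemma}

\begin{proof}
List all requested units in nondecreasing order of the turn they ask for. If the $k$-th unit asks for turn $r$, then $k\le\sum_i x^i[r]\le r$. Give turn $k$ to the owner of this unit, and assign the remaining turns arbitrarily. Then $x^i\preceq\one_{T_i}$.

Now let the owner of each turn take her highest-ranked remaining good. The goods that agent $i$ takes in the first $r$ turns are among her $r$ top-ranked goods. So her bundle contains at least $|T_i\cap[r]|$ of those goods, for every $r$. The claims follow from rank-monotonicity and~\eqref{eq:abel}.
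\end{proof}

\subsection{Fairness preliminaries.}

\begin{definition}[Anyprice share~\cite{BEF}]
For $\beta\ge0$,
\[
\APS_i(\beta)=\min_{q\in\R^m_{\ge0}}\ \max\big\{v_i(S): q(S)\le\beta\|q\|\big\}.
\]
\end{definition}

This share is nondecreasing in $\beta$. It does not depend on the names of the goods, so we may compute it over turns. In any partition into $d$ parts, the $\ell$ cheapest parts cost at most $\frac{\ell}{d}\|q\|$. Hence $\APS_i(\beta)$ is at least the $\ell$-out-of-$d$ maximin share whenever $\ell/d\le\beta$.

From now on, prices of turns are nonincreasing. For $P>0$ let
\[
\PP(P)=\{p\in\R^m: p_1\ge\dots\ge p_m\ge0,\ \|p\|\le P\}.
\]

\section{Main Technical Tools.}
\label{sec:tools}

\subsection{Rounding.}

\begin{lemma}[Rounding]
\label{lem:round}
Let $s_1\ge\dots\ge s_T>0$. Each of finitely many agents has a lottery over finitely many options. An option $o$ consists of a set $S_o\subseteq[T]$ with $s(S_o)\le1$ and a real number $y_o$. Then we can choose one option from the support of each lottery so that:
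\begin{enumerate}
\item the sum of the chosen numbers $y_o$ is at most its expectation;
\item for every $r\in[T]$, the sum of $|S_o\cap[r]|$ over the chosen options differs from its expectation by at most $14\log(2T)/s_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify the probabilities $\lambda_o$ in rounds, treating options of different agents as distinct. Options of probability $0$ are deleted. An agent is \emph{finished} once she has an option of probability $1$. Let $F$ be the set of options of unfinished agents. Each unfinished agent has at least two options, so there are at most $|F|/2$ such agents.

In each round we choose some \emph{checkpoints} in $[T]$. Consider all nonnegative vectors $(\lambda_o)_{o\in F}$ that sum to $1$ for each unfinished agent and preserve $\sum_o\lambda_o|S_o\cap[r]|$ at every checkpoint $r$. They form a nonempty polytope. We move to a vertex that minimizes $\sum_o\lambda_oy_o$. This sum never increases, which gives the first claim. The number of nonzero coordinates at the vertex is at most the number of agents unfinished at the start of the round plus the number of checkpoints.

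In an initial round, every $r\in[T]$ is a checkpoint, so there is no error. Each newly finished agent accounts for one nonzero coordinate. The new set $F$ therefore satisfies $|F|\le|F|/2+T$, that is, $|F|\le2T$.

In each later round, put $w_t=s_t\cdot|\{o\in F:t\in S_o\}|$, so that $\sum_tw_t\le|F|$. Scan $t=1,\dots,T$, and declare $t$ a checkpoint whenever the total $w$-weight since the previous checkpoint, including $w_t$, reaches $4$. There are at most $|F|/4$ checkpoints. So the round multiplies $|F|$ by at most $\frac12+\frac14=\frac34$.

Let $r$ be a position that is not a checkpoint, and let $r'<r$ be the previous checkpoint, or $0$ if there is none. The sum at $r'$ is preserved and each probability changes by at most $1$. Hence the sum at $r$ changes in this round by at most
\[
\sum_{o\in F}|S_o\cap(r',r]|=\sum_{r'<t\le r}\frac{w_t}{s_t}\le\frac1{s_r}\sum_{r'<t\le r}w_t<\frac4{s_r}.
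\]
All agents are finished after at most $\log_{4/3}(2T)+1\le3.5\log(2T)$ later rounds.
\end{proof}

\subsection{The reserve.}

We now derive the sizes $s_r$ from prices. The resulting errors can be covered by one vector of turns, which depends continuously on the prices and is cheap at those same prices.

\begin{lemma}[Reserve]
\label{lem:reserve}
Fix $\theta>0$ and $T\in[m]$. There is a continuous map $\rho$ from nonnegative nonincreasing price vectors to $\R^m_{\ge0}$ such that, for every such $p$:
\begin{enumerate}
\item $p\cdot\rho(p)\le80\,\theta\log^2(2T)$.
\item Suppose finitely many agents have finite lotteries over options $(S,y)$ with $S\subseteq[T]$ and $p(S)\le\theta$. Then we can choose an option $(S_i,y_i)$ from the support of each lottery so that $\sum_iy_i$ is at most its expectation, and
\[
\bar x-\rho(p)\ \preceq\ \sum_i\one_{S_i}\ \preceq\ \bar x+\rho(p),
\]
where $\bar x$ is the expectation of $\sum_i\one_{S_i}$ under the lotteries.
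\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=14\log(2T)$. For $u\ge0$ put
\[
s(u)=\frac{u}{2\theta}+\frac1{2T},\qquad h(u)=\max\Big\{0,\ \frac2{s(u)}-1\Big\}.
\]
The function $h$ is continuous and nonincreasing. Define $\rho(p)$ by its prefix sums,
\[
\rho(p)[r]=K\,h\big(p_{\min\{r,T\}}\big).
\]
These are nonnegative and nondecreasing in $r$, so $\rho(p)\ge0$. By~\eqref{eq:abel} and the monotonicity of $h$,
\[
p\cdot\rho(p)\le K\sum_{r=1}^m(p_r-p_{r+1})\,h(p_r)\le K\int_0^\infty h(u)\,du\le K\cdot4\theta\ln(4T)\le80\,\theta\log^2(2T).
\]

For the second claim, apply Lemma~\ref{lem:round} with $s_r=s(p_r)$. Every option has size $p(S)/(2\theta)+|S|/(2T)\le1$. Let $r\le T$. If $p_r>\theta$, then no option meets $[r]$, and the error at $r$ is zero. If $p_r\le\theta$, then $s_r\le1$, so $1/s_r\le h(p_r)$ and the error is at most $\rho(p)[r]$. For $r>T$, both the error and $\rho(p)[r]$ are the same as at $T$.
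\end{proof}

\subsection{Clearing the market.}

We use Kakutani's theorem~\cite{Kak}: a correspondence from a nonempty compact convex subset of Euclidean space to itself, with nonempty convex values and a closed graph, has a fixed point.

\begin{lemma}[Fixed point]
\label{lem:fixed}
Let $Z$ be a bounded correspondence from $\PP(P)$ to $\R^m$, with nonempty convex values and a closed graph. Suppose that $p\cdot z\le P$ whenever $\|p\|=P$ and $z\in Z(p)$. Then there are $p\in\PP(P)$ and $z\in Z(p)$ with $z\preceq\one$ and $p\cdot z=\|p\|$.
\end{lemma}

\begin{proof}
Let $B$ be a closed ball containing all values of $Z$. On $\PP(P)\times B$, apply Kakutani's theorem to
\[
(p,z)\ \mapsto\ \Big(\operatorname*{arg\,max}_{q\in\PP(P)}\ q\cdot(z-\one)\Big)\times Z(p).
\]
At a fixed point let $\mu=p\cdot(z-\one)$. Since $0\in\PP(P)$, we have $\mu\ge0$. If $\mu>0$, then maximality forces $\|p\|=P$, and so $\mu=p\cdot z-P\le0$, a contradiction. Hence $\mu=0$, which says that $p\cdot z=\|p\|$. Taking $q=\frac Pr\one_{[r]}$ gives $z[r]\le r$ for every $r$.
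\end{proof}

\section{Equilibrium Existence in the Market for Turns.}
\label{sec:eq}

\begin{theorem}
\label{thm:eq}
Consider agents with rank-monotone preferences, and let $0<\eta\le1$. There are prices $p_1\ge\dots\ge p_m\ge0$, budgets $b_i'\in[b_i,(1+\eta)b_i]$ and sets $D_i\subseteq[m]$ such that:
\begin{enumerate}
\item $D_i$ maximizes $v_i$ among the sets of price at most $b_i'$;
\item $\sum_i\one_{D_i}\preceq\one$;
\item $\|p\|-\sum_ip(D_i)\le320\,\delta\log^2(2m)$.
\end{enumerate}
\end{theorem}

By the second property, Lemma~\ref{lem:deliver} supplies every demanded turn or an earlier one. The quantity in the third property is the total price of all upgrades and leftover turns.

\begin{proof}
For each agent, fix a strict order on the subsets of $[m]$ that refines $v_i$. Give her a budget drawn uniformly from $[b_i,(1+\eta)b_i]$, and let $D_i(p)$ be her best affordable set in this order. She chooses $S$ exactly when her budget is at least $p(S)$ and below the price of every better set. The probability of this event is continuous in $p$.

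Let $\rho$ be the reserve of Lemma~\ref{lem:reserve} for $\theta=2\delta$ and $T=m$, and put
\[
z(p)=\sum_i\E\big[\one_{D_i(p)}\big]+\rho(p).
\]
This map is continuous, and $p\cdot z(p)\le P$ for $P=1+\eta+160\,\delta\log^2(2m)$. Lemma~\ref{lem:fixed} gives prices $p$ for which $z=z(p)$ satisfies $z\preceq\one$ and $p\cdot z=\|p\|$.

Every set in the support of $D_i(p)$ has price at most $2\delta$. By Lemma~\ref{lem:reserve}, with all $y=0$, we can choose sets $D_i$ from these supports so that
\[
z-2\rho(p)\ \preceq\ \sum_i\one_{D_i}\ \preceq\ z.
\]
Each $D_i$ is the agent's demand at some budget $b_i'$ in her interval, which gives the first property. The right inequality gives the second. The left inequality and~\eqref{eq:abel} give $\sum_ip(D_i)\ge\|p\|-2p\cdot\rho(p)$, which gives the third.
\end{proof}

\begin{corollary}
\label{cor:eq}
For rank-monotone preferences, some allocation gives every agent $i$ at least
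$\APS_i\big(b_i/(1+321\,\delta\log^2(2m))\big)$.
\end{corollary}

\begin{proof}
Take $\eta=\delta$. The total spending is at most $1+\delta$, so $\|p\|\le1+321\,\delta\log^2(2m)$. Since $b_i'\ge b_i$, the value $v_i(D_i)$ is at least the stated share. Apply Lemma~\ref{lem:deliver}.
\end{proof}

This proves Theorem~\ref{thm:intro-eq}. We next show that the bound must grow with $m$.

\begin{proposition}
\label{prop:lower}
For every $d\ge2$ there are two agents with rank-monotone preferences over $m=(2d)^d$ goods, with a common ranking, such that no allocation gives both their $1$-out-of-$d$ maximin shares. For equal entitlements, any outcome with the first two properties of Theorem~\ref{thm:eq} has $\|p\|-\sum_ip(D_i)>d/2-2$, which is $\Omega(\log m/\log\log m)$ as $d\to\infty$.
\end{proposition}

\begin{proof}
Put $m_0=0$ and $m_j=(2d)^j$ for $j\in[d]$. Both valuations take values in $\{0,1\}$:
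\begin{align*}
v_1(S)=1&\iff |S\cap[m_j]|\ge m_j-m_{j-1}\ \text{ for some }j\in[d],\\
v_2(S)=1&\iff |S\cap[m_j]|\ge m_j/d\ \text{ for all }j\in[d].
\end{align*}
Both are rank-monotone, and both $1$-out-of-$d$ shares equal $1$. Agent 1 uses the intervals $(m_{j-1},m_j]$, and agent 2 uses the residue classes modulo $d$. If disjoint bundles gave both agents value $1$, then for some $j$ we would have $m_j\ge m_j-m_{j-1}+m_j/d$. This is false, because $m_{j-1}\le m_j/(2d)$.

Now suppose the error is at most $d/2-2$. The total spending is at most $2$, so $\|p\|\le d/2$. Each agent has budget at least $1/2\ge\|p\|/d$, so her demand is worth at least $\APS_i(1/d)\ge1$. Lemma~\ref{lem:deliver} then contradicts the first paragraph.
\end{proof}

\section{Fair Shares for Additive Preferences.}
\label{sec:additive}

From here on, all valuations are additive. Each agent has a number $\beta_i>0$ and a \emph{target} $\sigma_i=\APS_i(\beta_i)$. We no longer ask that she receive her demand, only that she reach her target. For $p\in\PP(1)$ and $\tau>0$, let $p\wedge\tau$ be the vector with entries $\min\{p_r,\tau\}$.

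\subsection{Plans.}

A plan specifies, for each price vector, enough fractional turns to serve a group of agents integrally.

\begin{definition}[Plan]
A \emph{plan} for a group $G\subseteq N$ is a bounded correspondence $Z$ from $\PP(1)$ to $\R^m$, with nonempty convex values and a closed graph, that has the following property. For every $p$ and every $z\in Z(p)$ there are requests $(x^i)_{i\in G}$ with
\[
\sum_{i\in G}x^i\preceq z\qquad\text{and}\qquad v_i\cdot x^i\ge\sigma_i\quad\text{for all }i\in G.
\]
The \emph{cost} of the plan at $p$ is $\max_{z\in Z(p)}p\cdot z$.
\end{definition}

\begin{lemma}[Affordable plans suffice]
\label{lem:plans}
Suppose $N$ is partitioned into groups, each with a plan, and the costs of the plans sum to at most $1$ at every $p\in\PP(1)$ with $\|p\|=1$. Then some allocation gives every agent $i$ at least $\sigma_i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fixed}, with $P=1$, to the sum of the plans. This gives a point of each plan such that the points sum to a vector $z\preceq\one$. The corresponding requests satisfy the hypothesis of Lemma~\ref{lem:deliver}.
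\end{proof}

We construct two plans. Both use the following observation. Suppose a finite set of vectors is given, and a vector $x$ is called \emph{admissible} at $p$ if $p\cdot x\le c(p)$, where $c$ is continuous. Then the convex hull of the admissible vectors has a closed graph as a function of $p$. Indeed, a vector that is not admissible at $p$ is not admissible near $p$.

The first plan serves many agents with one reserve. To avoid a dependence on $m$, it treats all late turns as a single divisible good.

\begin{lemma}[Joint plan]
\label{lem:joint}
Let $\theta=2^{-a}$ for an integer $a\ge0$, and let $G$ be a group with $\beta_i<\theta$ for all $i\in G$. Then $G$ has a plan whose cost at $p$ is at most
\[
\sum_{i\in G}\beta_i\,\|p\wedge\theta\|\ +\ \frac{|G|\,\theta^2}{4}\ +\ 720\,(a+1)^2\,\theta .
\]
\end{lemma}

\begin{proof}
Let $T=\min\{m,4^{a+1}\}$, and let $L=[m]\setminus[T]$ be the set of late turns. For $p\in\PP(1)$ and $r\in L$ we have $p_r\le1/r<\theta^2/4$.

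An option of agent $i$ is a pair $(S,y)$, where $S\subseteq[T]$ and $y$ is the least number in $[0,1]$ with $v_i(S)+y\,v_i(L)\ge\sigma_i$, if such a number exists. Its vector is $\one_S+y\one_L$. The option is admissible at $p$ if its vector has price at most $\beta_i\|p\wedge\theta\|$.

\emph{An admissible option exists.} Define prices $q$ as follows. On $[T]$ put $q_r=\min\{p_r,\theta\}$. On $L$, distribute the total $p(L)$ in proportion to agent $i$'s values; if $v_i(L)=0$, keep $q_r=p_r$. Then $\|q\|=\|p\wedge\theta\|\le1$. By the definition of $\sigma_i$, there are $S\subseteq[T]$ and $U\subseteq L$ with
\[
v_i(S\cup U)\ge\sigma_i\qquad\text{and}\qquad q(S\cup U)\le\beta_i\|p\wedge\theta\|<\theta .
\]
So $S$ contains no turn with $p_r\ge\theta$, and $q(S)=p(S)$. Let $y'=v_i(U)/v_i(L)$, or $y'=0$ if $v_i(L)=0$. Then $v_i(S)+y'v_i(L)\ge\sigma_i$ and $y'p(L)\le q(U)$. Hence there is an option $(S,y)$ with $y\le y'$, and it is admissible.

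\emph{The plan.} Let $\rho$ be the reserve for $\theta$ and $T$. Let $Z(p)$ consist of the vectors
\[
z=\sum_{i\in G}\bar x^i+\rho(p)+|G|\,\one_{\{T+1\}},
\]
where $\bar x^i$ is a convex combination of the vectors of agent $i$'s admissible options. The last term is omitted if $L$ is empty. The cost bound follows from Lemma~\ref{lem:reserve}, since $\log(2T)\le2a+3\le3(a+1)$.

\emph{The requests.} Given $z\in Z(p)$, view the convex combinations as lotteries. Every admissible option has $p(S)\le\theta$, so Lemma~\ref{lem:reserve} selects options $(S_i,y_i)$. Let $u^i$ be the request with prefix sums $u^i[r]=0$ for $r\le T$ and $u^i[r]=\lceil y_i(r-T)\rceil$ for $r>T$. If $L$ is empty then $u^i=0$. Otherwise,
\[
y_i\one_L\ \preceq\ u^i\ \preceq\ y_i\one_L+\one_{\{T+1\}} .
\]
Put $x^i=\one_{S_i}+u^i$. The left inequality gives $v_i\cdot x^i\ge\sigma_i$. The right inequality, together with the bounds of Lemma~\ref{lem:reserve} on $\sum_i\one_{S_i}$ and $\sum_iy_i$, gives $\sum_ix^i\preceq z$.
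\end{proof}

The second plan serves one agent with one spare turn. It keeps her away from the first $k$ turns, so that the spare turn can be placed after them.

\begin{lemma}[Solo plan]
\label{lem:solo}
Let $k\ge0$ be an integer, and let $\tau>0$ satisfy $\beta_i(1+k\tau)<\tau$. Then $\{i\}$ has a plan whose cost at $p$ is at most
\[
\beta_i\big(k\tau+\|p\wedge\tau\|\big)+\min\{\tau,\ p_{k+1}\}.
\]
\end{lemma}

\begin{proof}
Put $c(p)=\beta_i(k\tau+\|p\wedge\tau\|)$ and $\tau'=\beta_i(1+k\tau)$, so that $c(p)\le\tau'<\tau$. Call $S\subseteq[m]$ admissible at $p$ if $S\cap[k]=\emptyset$, $v_i(S)\ge\sigma_i$ and $p(S)\le c(p)$.

To find an admissible set, put $q_r=\tau$ for $r\le k$ and $q_r=\min\{p_r,\tau\}$ for $r>k$. Some set $S$ has $v_i(S)\ge\sigma_i$ and $q(S)\le\beta_i\|q\|\le c(p)<\tau$. It contains no turn with $q_r=\tau$. So it avoids $[k]$ and has $p(S)=q(S)$.

Let $g$ be the function that equals $1$ on $[0,\tau']$, equals $0$ on $[\tau,\infty)$, and is linear in between. Define the spare turn $e(p)$ by its prefix sums: $e(p)[r]=0$ for $r\le k$, and $e(p)[r]=g(p_r)$ for $r>k$. This vector is nonnegative and continuous in $p$. Its entries sum to at most $1$, and they are supported on turns $r>k$ with $p_r<\tau$. Hence $p\cdot e(p)\le\min\{\tau,p_{k+1}\}$.

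Let $Z(p)$ consist of the vectors $\bar x+e(p)$, where $\bar x$ is a convex combination of indicators of admissible sets. This has the stated cost. Given $\bar x$, let $x$ be the request with $x[r]=\lceil\bar x[r]\rceil$. Then $\bar x\preceq x$, so $v_i\cdot x\ge v_i\cdot\bar x\ge\sigma_i$. If $\bar x[r]>0$, some admissible set contains a turn $t\le r$. Then $r\ge t>k$ and $p_r\le p_t\le\tau'$, so $e(p)[r]=1$. Therefore $x\preceq\bar x+e(p)$.
\end{proof}

\subsection{Small entitlements.}

\begin{proof}[Proof of Theorem~\ref{thm:intro-small}]
Take $C=2\cdot10^4$. The hypothesis forces $\delta<1$. For $a\ge0$ let $\theta_a=2^{-a}$, and let $G_a$ consist of the agents with $\theta_a/2\le\beta_i<\theta_a$. Define $a_0$ by $\theta_{a_0}/2\le\delta<\theta_{a_0}$. Every nonempty group has $a\ge a_0$, and $a_0+1\le\log(2/\delta)$.

Use the joint plan for each nonempty group. We have $|G_a|\theta_a^2/4\le\delta\sum_{i\in G_a}\beta_i$, and $\sum_{t\ge0}(1+t)^22^{-t}=12$. So the total cost is at most
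\begin{align*}
\sum_i\beta_i+\delta+720\sum_{a\ge a_0}(a+1)^2\theta_a
&\le\sum_i\beta_i+\delta+720\cdot12\,(a_0+1)^2\theta_{a_0}\\
&\le\sum_i\beta_i+C\delta\log^2(2/\delta)\ \le\ 1 .
\end{align*}
Apply Lemma~\ref{lem:plans}.
\end{proof}

\section{Fair Shares for Arbitrary Entitlements.}
\label{sec:arbitrary}

In the last proof, the reserve of every group was charged to all agents. This is too expensive for an agent who is much smaller than the members of that group. We now let a group use the joint plan only if it is numerous enough to pay for its own reserve. The remaining agents use solo plans, and the main step is to pay for their spare turns.

\subsection{Definitions.}

For $a\ge0$ put
\[
\theta_a=2^{-a},\qquad \epsilon_a=10^4(a+1)2^{-a/2},\qquad k_a=\Big\lfloor\frac{\epsilon_a}{4\theta_a}\Big\rfloor=\big\lfloor2500(a+1)2^{a/2}\big\rfloor .
\]
Class $N_a$ consists of the agents with $\theta_a/2<b_i\le\theta_a$. It is \emph{large} if $\epsilon_a>1/2$. Otherwise it is \emph{crowded} if $|N_a|>k_a/400$, and \emph{sparse} if $|N_a|\le k_a/400$.

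For prices $p\in\PP(1)$ with $\|p\|=1$, let
\[
\Delta_a=1-\|p\wedge\theta_a\|=\sum_r(p_r-\theta_a)^+,\qquad q_a=\min\{\theta_a,\ p_{k_a+1}\},
\]
where $u^+=\max\{u,0\}$. The number $q_a$ will bound the price of a spare turn for class $a$. The number $\Delta_a$ is the part of the total price that class $a$ does not have to pay for.

The next lemma says that any one class, taken per unit of entitlement, can pay for the spare turns of all classes.

\begin{lemma}[Price of the spare turns]
\label{lem:spare}
We have $\sum_{a\ge0}k_aq_a\le4$. Moreover, $\sum_{a\ge0}k_aq_a\le4(\Delta_c+\epsilon_c)$ for every $c\ge0$.
\end{lemma}

\begin{proof}
Let $u\ge0$. Then $q_a\le\min\{\theta_a,u\}+(p_{k_a+1}-u)^+$.

Put $k_{-1}=0$. Since $k_a\ge2500$, we have $k_{a-1}\le(k_a+1)/\sqrt2\le\frac34k_a$. So the interval $(k_{a-1},k_a]$ contains at least $k_a/4$ integers $r$, and each of them has $p_r\ge p_{k_a+1}$. These intervals are disjoint. Therefore
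\begin{equation}
\label{eq:spare}
\sum_ak_aq_a\ \le\ 4\sum_r(p_r-u)^+\ +\ \sum_ak_a\min\{\theta_a,u\}.
\end{equation}
Taking $u=0$ gives the first claim.

Now take $u=\theta_c$, so that the first term on the right is $4\Delta_c$. For $a=c-t$ with $t\ge0$,
\[
k_a\theta_c\le\frac{\epsilon_a}{4}\,2^{-t}\le\frac{\epsilon_c}{4}\,2^{-t/2}.
\]
For $a=c+t$ with $t\ge1$,
\[
k_a\theta_a\le\frac{\epsilon_a}{4}\le\frac{\epsilon_c}{4}\,(1+t)\,2^{-t/2}.
\]
Since $\sum_{t\ge0}2^{-t/2}<4$ and $\sum_{t\ge1}(1+t)2^{-t/2}<11$, the second term in~\eqref{eq:spare} is at most $4\epsilon_c$.
\end{proof}

\subsection{Statement and proof.}

\begin{theorem}
\label{thm:fair}
Let $\beta_i=0.49\,b_i$ for agents in large classes, and let $\beta_i=(1-\epsilon_a)b_i$ for agents in any other class $N_a$. Then some allocation gives every agent $i$ at least $\APS_i(\beta_i)$.
\end{theorem}

\begin{proof}
We assign plans according to the type of the class, and bound their costs at an arbitrary $p\in\PP(1)$ with $\|p\|=1$.

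\medskip\noindent{\bf Case 1: $N_a$ is large.}
Each agent uses the solo plan with $k=0$ and $\tau=b_i/2$. This is allowed because $\beta_i<\tau$. Its cost is at most $0.49\,b_i+b_i/2=0.99\,b_i$.

\medskip\noindent{\bf Case 2: $N_a$ is crowded.}
The class uses the joint plan with $\theta=\theta_a$. Let $B=\sum_{i\in N_a}b_i$, so that $B\ge|N_a|\theta_a/2$. Since $\theta_a\le\epsilon_a/4$,
\[
\frac{|N_a|\theta_a^2}{4}\le\frac{B\theta_a}{2}\le\frac{\epsilon_aB}{8}.
\]
Also $k_a\ge\epsilon_a/(8\theta_a)$, so $B\ge k_a\theta_a/800\ge\epsilon_a/6400$. Hence
\[
\frac{\epsilon_aB}{8}\ge\frac{\epsilon_a^2}{51200}=\frac{10^8}{51200}\,(a+1)^2\theta_a\ge720\,(a+1)^2\theta_a .
\]
By Lemma~\ref{lem:joint}, the cost is at most $B\big[(1-\epsilon_a)(1-\Delta_a)+\epsilon_a/4\big]$.

\medskip\noindent{\bf Case 3: $N_a$ is sparse.}
Each agent uses the solo plan with $k=k_a$ and $\tau=\theta_a$. This is allowed because
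\[
\beta_i(1+k_a\theta_a)\le b_i(1-\epsilon_a)(1+\epsilon_a/4)<b_i\le\theta_a .
\]
By Lemma~\ref{lem:solo}, its cost is at most $b_i\big[(1-\epsilon_a)(1-\Delta_a)+\epsilon_a/4\big]+q_a$.

\medskip
Let $X$ be the sum of the terms $q_a$ over all agents in sparse classes. Then $X\le\frac1{400}\sum_ak_aq_a$. By Lemma~\ref{lem:spare},
\[
X\le0.01\qquad\text{and}\qquad X\le\frac{\Delta_c+\epsilon_c}{100}\quad\text{for every }c\ge0 .
\]
The first bound shows that an agent in a large class costs at most $b_i(1-X)$. For any other class we have $\epsilon_a\le1/2$, and the second bound gives
\[
(1-\epsilon_a)(1-\Delta_a)+\frac{\epsilon_a}{4}=1-\frac{3\epsilon_a}{4}-(1-\epsilon_a)\Delta_a\le1-\frac{\epsilon_a+\Delta_a}{2}\le1-X .
\]
The total cost of all plans is therefore at most $\sum_ib_i(1-X)+X=1$. Apply Lemma~\ref{lem:plans}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-fair}]
Take $C=2\cdot10^4$. For $i\in N_a$ we have $2^{-a/2}<\sqrt{2b_i}$ and $a+1\le\log(2/b_i)$. Hence $C\sqrt{b_i}\log(2/b_i)\ge\sqrt2\,\epsilon_a$. If the class is large, the maximum in Theorem~\ref{thm:intro-fair} equals $0.49$. Otherwise it is at most $1-\epsilon_a$. In both cases the claim follows from Theorem~\ref{thm:fair} and the monotonicity of the anyprice share.
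\end{proof}

\section{Conclusions and Discussion.}
\label{sec:discussion}

\subsection{Summary of contributions.}

When turns are sold in place of goods, perturbed budgets yield an approximate equilibrium for any number of agents and any rank-monotone preferences. Its error is worth polylogarithmically many budgets, and such an error is necessary. For additive preferences, the same method recovers the share guarantee of a CE up to a lower-order term in each agent's own entitlement, in every market, including markets that have no CE.

The results are asymptotic. We have not optimized the constants, and with the present ones Theorem~\ref{thm:intro-fair} improves on $\APS_i(b_i/2)$ only for very small entitlements. The proofs use a fixed point and do not give a polynomial-time algorithm. We also do not obtain exact equilibria, and the upgrades in Theorem~\ref{thm:eq} may create envy.

\subsection{Where to go from here.}

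\paragraph{The right rate.}
The square root in Theorem~\ref{thm:intro-fair} comes from classes of about $1/\sqrt b$ agents with entitlement $b$. Such a class can barely pay for a reserve, and the other agents can barely pay for its spare turns. Open Problem~\ref{op:exponent} seems to require a rounding that serves such a class with far fewer spare turns than agents. It would also be interesting to remove a logarithmic factor from Theorem~\ref{thm:intro-small}, as was done for bin packing in~\cite{HR}.

\paragraph{Exact equilibria.}
We kept the budgets almost fixed and relaxed market clearing. The opposite relaxation is not addressed by our methods.

\begin{problem}
Is there a constant $R$ such that every additive market has an exact CE for some budgets $b_i'\in[b_i,Rb_i]$?
\end{problem}

\end{document}
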